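\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Psef}{\operatorname{Psef}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\begin{document}

\title{\Large Spherical varieties whose effective cycles are nef}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the smooth projective spherical varieties whose nef and pseudo-effective cones coincide in every codimension, or equivalently, whose diagonal is nef. They are the products of a rational homogeneous space with copies of the following varieties: the hyperplane section of $LG(3,6)$, the Cayley Grassmannian, and the incidence divisors in $\PP^{2m}\times Q^{2m-1}$ for $m\geq 2$. In particular, the horospherical ones are homogeneous.
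\end{abstract}

\tableofcontents

\section{Introduction}

By Kleiman's transversality theorem, two subvarieties of complementary dimensions in a rational homogeneous space have a nonnegative intersection number. In this paper we determine to what extent the converse holds among spherical varieties.

For a smooth complex projective variety $X$, let $\Psef^{k}(X)$ and $\Nef^{k}(X)$ be the cones of pseudo-effective and nef cycle classes of codimension $k$, as in \cite{DELV11}. Q.~Li \cite{Li13} proved that $\Nef^{k}(X)\subseteq\Psef^{k}(X)$ when $X$ is spherical, and asked for the structure of $X$ when equality holds in some codimension. We consider the condition
$$\Nef^{k}(X)=\Psef^{k}(X)\quad\text{for all }k. \eqno{(\mathrm N)}$$
For spherical varieties, Suzuki and Watanabe \cite{SW18} observed that (N) is equivalent to the nefness of the diagonal of $X\times X$, a property studied by Lehmann and Ottem \cite{LO18}.

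The following varieties will be called \emph{exceptional}.
\begin{itemize}
\item $Y_5$, a smooth hyperplane section of the Lagrangian Grassmannian $LG(3,6)$. It is a completion of $SL_3/SO_3$.
\item $CG$, the Cayley Grassmannian. It is a completion of $G_2/SO_4$ of dimension $8$ and Picard number one.
\item $W_m=\{(x,y)\in\PP^{2m}\times Q^{2m-1}\mid x\perp y\}$ for $m\geq2$, where $Q^{2m-1}\subseteq\PP^{2m}$ is a smooth quadric.
\end{itemize}
They are spherical and not homogeneous. Our main result is the following.

\begin{thm}[Theorem \ref{main}]\label{intro}
A smooth projective spherical variety satisfies {\rm(N)} if and only if it is isomorphic to $X_0\times X_1\times\cdots\times X_s$, where $s\geq0$, $X_0$ is a rational homogeneous space (possibly a point), and $X_1,\ldots,X_s$ are exceptional.
\end{thm}

\begin{cor}[Corollary \ref{cor}]
Let $X$ be a smooth projective spherical variety.

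$(i)$ If $X$ is horospherical, then it satisfies {\rm(N)} if and only if it is homogeneous.

$(ii)$ If $X$ has the Betti numbers of a projective space, then it is a projective space, an odd-dimensional quadric, the adjoint variety of $G_2$, or $Y_5$.
\end{cor}

The closest earlier results are these. For toric and toroidal varieties, equality in a single codimension $1\leq k\leq\dim X-1$ already implies homogeneity \cite[Thm.~1.2]{Li13}. The same paper describes the horospherical varieties with $\Nef^1=\Psef^1$. Non-homogeneous odd symplectic Grassmannians of lines violate (N) by \cite{SW18}. They have Picard number one, so in general equality in one codimension is weaker than (N). We do not treat that weaker condition.

Condition (N) holds whenever the tangent bundle is nef. The Campana--Peternell conjecture, that Fano manifolds with nef tangent bundle are homogeneous, was proved for horospherical varieties in \cite{Li15}, and a general proof has recently been announced in \cite{JL26}. Theorem \ref{intro} describes what happens for spherical varieties when only the numerical consequence (N) is assumed. Our proof does not depend on \cite{JL26}.

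The starting point is that (N) passes to the fixed components of subtori. A non-free invariant curve is already non-free in a fixed component which is spherical under a group of rank two. Only three such components satisfy (N), and each of them forces a direct factor of $X$.

Section \ref{s2} collects the facts we need on spherical varieties. In Section \ref{s3} we prove that the exceptional varieties satisfy (N). Section \ref{s4} contains the converse. We study fixed components in Subsection \ref{s41}, nef tangent bundles in Subsection \ref{s42}, and groups of rank at most two in Subsection \ref{s43}. We split off the exceptional factors in Subsection \ref{s44} and conclude in Subsection \ref{s45}.

\medskip

\textbf{Conventions and notations.} The ground field is $\C$. The group $G$ is connected and reductive; after a finite cover, it is the product of a torus and simply connected simple groups. We fix opposite Borel subgroups $B,B^-$ with $B\cap B^-=T$. Unipotent radicals are denoted by $R_u$, and $SL_2(\gamma)$ is the subgroup attached to a root $\gamma$. A projective variety is called homogeneous if $\Aut^0(X)$ acts transitively. By \cite[Thm.~1.1, Prop.~3.1]{Li13}, a smooth projective spherical variety satisfies (N) if and only if $A\cdot A'\geq0$ for all $B$-stable subvarieties $A,A'$ of complementary dimensions.

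\section{Spherical varieties}\label{s2}

In this section $X$ is a smooth projective $G$-spherical variety. We recall its combinatorial invariants and its local structure, following \cite{Kn91,Lu01,Per14,Ti11}, and then translate the condition $\Nef^1(X)=\Psef^1(X)$.

Let $M$ be the lattice of weights of rational $B$-eigenfunctions, $N$ its dual, and $\BB$ the set of $B$-stable prime divisors. Each $D\in\BB$ defines $\rho(D)\in N$. We write $\omega_D$ for the weight, under the derived group of $G$, of the canonical section of $\OO(D)$. The valuation cone is $\mathcal V=\{v\mid\pr{v}{\sigma}\leq0\text{ for }\sigma\in\Sigma\}$. Here the spherical roots $\sigma\in\Sigma$ are primitive in $M$, linearly independent and pairwise non-acute. If $D$ is $G$-stable, then $\rho(D)\in\mathcal V$. If $X$ has only finitely many $G$-automorphisms, then $|\Sigma|=\rank M$.

A simple root $\gamma$ \emph{moves} $D$ if $D$ is not stable under $SL_2(\gamma)$, that is, if $\pr{\omega_D}{\gamma^\vee}>0$. Such a divisor is a color. If $\gamma$ moves no color, it is orthogonal to $M$. Otherwise it has one of three types.
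\begin{itemize}
\item Type $a$: $\gamma\in\Sigma$. It moves two colors $D^\pm$, with $\rho(D^+)+\rho(D^-)=\gamma^\vee|_M$ and $\pr{\omega_{D^\pm}}{\gamma^\vee}=1$.
\item Type $2a$: $2\gamma\in\Sigma$. It moves one color $D$, with $2\rho(D)=\gamma^\vee|_M$ and $\pr{\omega_D}{\gamma^\vee}=2$.
\item Type $b$: it moves one color $D$, with $\rho(D)=\gamma^\vee|_M$ and $\pr{\omega_D}{\gamma^\vee}=1$.
\end{itemize}
All simple roots moving a given color have the same type. For a color $D$ of type $a$ and $\sigma\in\Sigma$,
\begin{equation}\label{axiom}
\pr{\rho(D)}{\sigma}=1\text{ if $\sigma$ is a simple root moving $D$},\qquad \pr{\rho(D)}{\sigma}\leq0\text{ otherwise}.
\end{equation}
By \cite{Lo09} and \cite{Kn91}, $X$ is determined by $M$, $\Sigma$, the colors (with $\rho$ and the simple roots moving them), and the colored fan.

Let $z$ be a $B^-$-fixed point and $Z=Gz$ the corresponding closed orbit. Put $P^-=G_z$, $L=P\cap P^-$ and $\BB_Z=\{D\in\BB\mid z\in D\}$. The local structure theorem gives a $P$-isomorphism
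$$X_z:=X\setminus\bigcup_{D\notin\BB_Z}D\ \cong\ R_u(P)\times V,$$
where $V$ is a spherical $L$-module and $z=(1,0)$. A simple root belongs to $L$ if and only if all the colors it moves lie in $\BB_Z$. The divisors $D\in\BB_Z$ are cut out on $X_z$ by the irreducible $(B\cap L)$-eigenpolynomials $f_D$ on $V$, which we call \emph{basic}. Their weights $\chi_D$ form the basis of $M$ dual to $(\rho(D))_{D\in\BB_Z}$.

\begin{lem}\label{div}
Assume that $\Nef^1(X)=\Psef^1(X)$. Then the following hold.

$(i)$ The divisors outside $\BB_Z$ generate the nef cone, and $X$ is Fano.

$(ii)$ $\pr{\rho(D')}{\chi_D}\leq0$ for $D\in\BB_Z$ and $D'\notin\BB_Z$.

$(iii)$ If $\gamma$ is a simple root outside $L$ and $D\in\BB_Z$, then $\pr{\chi_D}{\gamma^\vee}\leq1$. Moreover $\pr{\chi_D}{\gamma^\vee}\leq0$ unless $D$ is a color of type $a$.
\end{lem}

\begin{proof}
As $X_z$ is an affine space, the divisors outside $\BB_Z$ form a basis of $\operatorname{Pic}(X)$. A nef line bundle on $X$ is globally generated. Evaluation at $z$ is then a nonzero $B^-$-eigenform on its sections, so some $B$-eigensection does not vanish at $z$. This gives the first part of $(i)$. The second part follows because $-K_X$ is a positive combination of all elements of $\BB$.

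For $(ii)$, apply $(i)$ to $D\sim-\sum_{D'\notin\BB_Z}\pr{\rho(D')}{\chi_D}D'$. Finally, $(iii)$ follows from $(ii)$ and the list of types, since some color moved by $\gamma$ lies outside $\BB_Z$.
\end{proof}

The next statement is read off from the classification of spherical modules \cite{Ka80,BR96,Le98}, in which all other indecomposable entries are sums of minuscule modules.

\begin{prop}\label{MF}
Let $V$ be a spherical $L$-module and $L_1$ a simple factor of $L$. Suppose that $|\pr{\nu}{\gamma^\vee}|\geq2$ for some weight $\nu$ of $V$ and some root $\gamma$ of $L_1$. Then $V=V_1\oplus V'$, where $L_1$ acts trivially on $V'$ and the other simple factors act trivially on $V_1$. Up to isogeny and duality, $(L_1,V_1)$ is $(SO_{2k+1},\C^{2k+1})$ with $k\geq1$, $(SL_l,S^2\C^l)$ with $l\geq3$, or $(G_2,\C^7)$.
\end{prop}

\section{Nef versus effective cycle classes on the exceptional varieties}\label{s3}

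The purpose of this section is to prove the following theorem.

\begin{thm}\label{examples}
The exceptional varieties satisfy {\rm(N)}.
\end{thm}

Up to isogeny, the connected automorphism groups of $Y_5$ and $CG$ are $SL_3$ and $G_2$ by \cite{Ru10}. That of $W_m$ is $SO_{2m+1}$, by Blanchard's lemma applied to the two projections. The variety $W_m$ is spherical because $\C^{2m-1}$ is a spherical $(\C^*\times SO_{2m-1})$-module.

By the Lefschetz theorem and duality, all even Betti numbers of $Y_5$ are equal to one. So $Y_5$ satisfies (N). Each of $W_m$ and $CG$ has three orbits $X\setminus E$, $E\setminus Z$ and $Z$, where $E$ is a divisor. For these varieties we use the following criterion.

\begin{lem}\label{kleiman}
Let $A,A'$ be subvarieties of complementary dimensions. If $A\nsubseteq E$ and $\dim(A\cap Z)+\dim(A'\cap Z)\leq\dim Z$, then $A\cdot A'\geq0$.
\end{lem}

\begin{proof}
By Kleiman's theorem on each orbit, a general translate of $A$ meets $A'$ in a finite set.
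\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} for $W_m$]
Put $d=2m-1$, $Q=Q^d$ and $W=W_m$, so that $\dim W=2d$. Here $E=\{x\in Q\}$ and $Z=\{x=y\}$. Let $\xi,h$ be the two hyperplane classes. As $W$ is a $\PP^d$-bundle over $Q$, the nef monomials $\xi^ah^b$ with $a+b=j$ form a basis of $N^j(W)_{\mathbb R}$ for $j\leq d$. It suffices to show that effective classes of dimension $j\leq d$ are nef.

Let $a+b=j<d$. Take a general $b$-dimensional linear section $Q_b$ of $Q$ and a general $\PP^a$ orthogonal to it. The cycles $\PP^a\times Q_b$ lie in $W$ and are dual to the monomials up to positive factors. So they generate the effective cone. They avoid $Z$ and have no component in $E$, hence they are nef by Lemma \ref{kleiman}.

Now let $j=d$. We identify $d$-cycle classes with their images in $\PP^{2m}\times Q$. Let $S_b\subseteq Q$ be the Schubert variety of dimension $b$; it has degree $1$ for $b<m$ and degree $2$ for $b\geq m$. Put $f_a=[\PP^a\times S_{d-a}]$ and $f_{d+1}=0$. Let $g_a$ be the restriction of $[\PP^{a+1}\times S_{d-a}]$ to $W$. The classes $g_a$ are nef, and
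$$g_a\cdot f_b=\delta_{a+b,d},\qquad g_{m-1}=f_{m-1}+2f_m,\qquad g_a=f_a+f_{a+1}\quad(a\neq m-1).$$
For $0\leq a\leq m-1$, set
$$u_a=f_a+f_{a+1},\qquad v_a=f_{d-a}=g_{d-a}-g_{d-a+1}+\cdots\pm g_d.$$
Then $u_a=g_a$ for $a\leq m-2$, and $u_{m-1}=g_{m-1}-v_{m-1}$. It follows that $u_a\cdot v_b=\delta_{ab}$ and $u_a\cdot u_b=v_a\cdot v_b=0$. Thus these classes form a self-dual basis. If they are all nef, then every effective class has nonnegative coordinates in this basis and is nef. So it remains to treat the $v_a$ and $u_{m-1}$.

The class $v_a$ is represented by $\PP(U^\perp)\times\PP(U)$, with $U$ isotropic of dimension $a+1$. For $\PP(U)=S_{m-1}$, the divisor cut by $W$ on $\PP(U^\perp)\times S_m$ contains $\PP(U^\perp)\times\PP(U)$, and the residual cycle represents $u_{m-1}$. These representatives have no component in $E$, and they meet $Z$ in dimension at most $m-1$. By Lemma \ref{kleiman}, we need only test them against $B$-stable subvarieties $A$ of dimension $d$ with $\dim(A\cap Z)\geq m+1$.

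Let $w_1,\ldots,w_m,w_0,w_{-m},\ldots,w_{-1}$ be the weight basis, and $U_i=\langle w_1,\ldots,w_i\rangle$. The second projection of such an $A$ is $Q\cap\PP(U_e^\perp)$ for some $e\leq m-2$. Its fiber $A_y$ over $y=w_{-(e+1)}$ has dimension $e$, and is stable under $T$ and under a Borel subgroup of $SO(y^\perp/y)$. So the image of $A_y$ in $\PP(y^\perp/y)$ is $\PP(U_e)$ or $\PP(U_e+\C w_{e+2})$.

In the second case, $T$-stability gives $A_y=\PP(U_e+\C w_{e+2})$. Then the first projection of $A$ lies in $\PP(U_m)$, which contradicts $\dim(A\cap Z)\geq m+1$. Hence $A_y=\PP(U_e+\C y)$. Thus $A$ is birational to the fiber product over $Q^{d-2e}$ of two copies of the cone $Q\cap\PP(U_e^\perp)$. So $\xi^ah^{d-a}\cdot A$ is $2$ for $e\leq a\leq d-e$ and $0$ otherwise. Therefore
$$[A]=f_e+\cdots+f_{m-1}+2(f_m+\cdots+f_{d-e}).$$
Grouping consecutive terms shows that this is a nonnegative combination of the $u_a$ and $v_a$. So it meets each of them nonnegatively.
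\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} for $CG$]
Here $Z\cong Q^5$. The wonderful completion $\widetilde X$ of $G_2/SO_4$ maps onto $CG$, isomorphically outside $Z$; see \cite{Ru10,Ma18}. Its boundary divisors are $\PP^2$-bundles over $Q^5$ and over the adjoint variety $K$, which parametrizes the special lines of $Q^5$. They meet along $G/B$, which is a conic bundle in each of them. The first one is contracted onto $Z$. The second one maps onto $E$, and is the relative symmetric square of $G/B\to K$.

Let $A,A'$ be $B$-stable subvarieties with $\dim A+\dim A'=8$.

\medskip

Step 1. Suppose that $A\nsubseteq E$. Solvable subgroups of $SO_4$ have dimension at most $4$, so $\dim A\geq4$. The strict transform $\widetilde A$ meets $G/B$ properly by \cite[Thm.~1.4]{Br98}. For $t\in A\cap Z$, the fiber of $\widetilde A$ over $t$ contains a $B_t$-fixed point, and such a point lies on the conic. Hence $\dim(A\cap Z)\leq\dim A-2$. By Lemma \ref{kleiman}, $A\cdot A'\geq0$ whenever $A'\nsubseteq Z$.

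\medskip

Step 2. Let $\widetilde R=G/B\times_KG/B$, and let $\pi:\widetilde R\to R\subseteq Q^5\times Q^5$ be the natural map onto its image. The special lines through a point sweep out a plane, so $R$ is a $\PP^2$-bundle over $Q^5$. The map $\pi$ is birational and contracts the diagonal $\delta$ of $\widetilde R$ onto the diagonal $\Delta$ of $R$.

We obtain a finite morphism $\varphi:R\to E$ whose fibers are the orbits of the exchange of factors. In particular $E$ is a rational homology manifold. Let $x,y$ be the hyperplane classes on $R$. The pullback of $\OO(E)$ is a positive multiple of $x+y$. So for $A,A'\subseteq E$, the number $A\cdot A'$ is a positive multiple of
\begin{equation}\label{onR}
(x+y)\cdot[\varphi^{-1}A]\cdot[\varphi^{-1}A'].
\end{equation}
Let $h$ be the hyperplane class of $K$. On $\widetilde R$ we have $\delta=x+y-h$, and the quadratic invariant of the Weyl group gives $h^2=3xh-3x^2$. Therefore
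$$\pi_*h=x+y,\quad\pi_*h^2=3xy,\quad\pi_*h^3=3x^2(2y-x),\quad[\Delta]=-\pi_*\delta^2=x^2-xy+y^2.$$

\medskip

Step 3. All $B$-stable threefolds lie in $E$ by Step 1, and $(x+y)[\Delta]=x^3+y^3$. So $Z$ is nef by (\ref{onR}). Every subvariety of $Z$ is proportional to the product of $Z$ with a power of an ample class, so it is nef as well.

It remains to consider $A,A'\subseteq E$, neither contained in $Z$. Their codimensions in $E$ add up to $6$. Over a Schubert cell of $K$, the $B$-orbits in $\widetilde R\setminus\delta$ are an open orbit and two families of rulings. The closure of such a family is either a curve or the preimage of a Schubert variety of $Q^5$. Hence, in codimension $i\leq3$, the class $[\varphi^{-1}A]$ is a positive multiple of $x^i+y^i$ or of $\pi_*h^i$.

All these classes are nonnegative combinations of monomials, except possibly $\pi_*h^3$. Since $x^6=0$, we have $(x+y)(\pi_*h^3)^2=36x^4y^3\geq0$. So (\ref{onR}) is always nonnegative.
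\end{proof}

\section{Smooth projective spherical varieties whose effective cycle classes are all nef}\label{s4}

We now prove that there are no further examples. Throughout this section, $X$ is a smooth projective $G$-spherical variety of dimension $n$.

\subsection{Fixed components of subtori}\label{s41}

The main result of this subsection is Proposition \ref{inherit}, which makes an induction possible.

\begin{defi}
Let $\Lambda$ be a subspace of the rational character space of $T$. Let $S_\Lambda\subseteq T$ be the subtorus orthogonal to $\Lambda$, and put $G_\Lambda=Z_G(S_\Lambda)/S_\Lambda$. For $t\in X^T$, the \emph{residue} $X(t,\Lambda)$ is the connected component of $X^{S_\Lambda}$ containing $t$. It is \emph{small} if $\dim\Lambda\leq2$.
\end{defi}

The group $G_\Lambda$ has rank $\dim\Lambda$, and its roots are the roots of $G$ lying in $\Lambda$. The residue is smooth, and its tangent weights at $t$ are those of $X$ lying in $\Lambda$.

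\begin{prop}\label{inherit}
Every residue $F=X(t,\Lambda)$ is $G_\Lambda$-spherical. If $X$ satisfies {\rm(N)}, then so does $F$.
\end{prop}

\begin{proof}
Write $S=S_\Lambda$. For $x\in F$ we have $(\mathfrak b\cdot x)^S=\mathfrak b^S\cdot x$, so $Z_B(S)x$ is open in $(Bx)^S$. Hence $Z_B(S)$ has finitely many orbits on $F$.

Choose a one-parameter subgroup $\lambda$ of $S$ with $X^\lambda=X^S$. Let $F^\pm\to F$ be the two Bia{\l}ynicki-Birula bundles. They meet transversally along $F$. Given subvarieties $A,A'\subseteq F$ of complementary dimensions, let $A^+$ and $A'^-$ be the closures of their preimages in $F^+$ and $F^-$. These have complementary dimensions in $X$.

Order the fixed components by the weight of $\lambda$ on an ample linearized line bundle, so that the weight increases along nonconstant orbits. A point of $\overline{F^+}\setminus F^+$ flows out of a component strictly above $F$. A point of $\overline{F^-}\setminus F^-$ flows into a component strictly below $F$. Hence $\overline{F^+}\cap\overline{F^-}=F$ and $A^+\cap A'^-=A\cap A'$. By transversality, $A^+\cdot A'^-$ equals the intersection number of $A$ and $A'$ in $F$.
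\end{proof}

\begin{rmk}\label{nonfree}
Let $C$ be a $T$-stable curve through $t\in X^T$, on which $T$ acts by a character $\kappa$. Then $T_X|_C$ splits into eigenbundles of $(\ker\kappa)^0$. Suppose that one of them is not nef, and let $\chi$ be one of its weights at $t$. This eigenbundle is a direct summand of $T_F|_C$, where $F=X(t,\Q\kappa+\Q\chi)$. So the small residue $F$ contains $C$ and is not homogeneous.
\end{rmk}

\subsection{Varieties with nef tangent bundle}\label{s42}

The following is a special case of the theorem announced in \cite{JL26}. We include a short proof to keep the classification independent of it. The moment map was used to study the bigness of tangent bundles in \cite{Liu22}.

\begin{prop}\label{CP}
If $T_X$ is nef, then $X$ is a rational homogeneous space.
\end{prop}

\begin{proof}
Let $\mathbf P$ be the bundle of lines in $T^*X$, and $\xi$ the tautological class, so that $H^0(\xi)=H^0(T_X)$ and $-K_{\mathbf P}=n\xi$. The sections coming from $\mathfrak g$ vanish simultaneously on the union $\mathbf B$ of the projectivized conormal bundles of the $G$-orbits. Each of these has codimension $n$ in $\mathbf P$, and is spherical by \cite{Pa99}.

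We first show that $\xi$ is big. For a spherical orbit $O$, the moment map $T^*O\to\mathfrak g^*$ has image of dimension $2\dim O-\rank O$, and its general fibers are finite unions of tori \cite[\S\S7--8]{Kn90}. The number $\dim O-\rank O$ is the dimension of a general $R_u(B)$-orbit in $O$, so it is maximal for the open orbit. Hence a general fiber of $T^*X\to\mathfrak g^*$ lies over the open orbit and is affine.

The general fibers of $\psi:\mathbf P\setminus\mathbf B\to\PP(\mathfrak g^*)$ are therefore affine. On a resolution of $\psi$ we can write $\xi=\psi^*\OO(1)+E$, where $E$ is effective and its support is the preimage of $\mathbf B$. The divisor $E$ is big on a general fiber, since its complement there is affine. Thus $\xi$ is big.

By the base point free theorem, $\xi$ is the pullback of an ample Cartier divisor $\xi'$ under a crepant birational $G$-morphism $\mathbf P\to\mathbf P'$. Suppose that $|\xi'|$ has base points. The base locus of $|\xi|$ is the union of the projectivized conormal bundles of the $\Aut^0(X)$-orbits, so it has codimension $n$. Hence the log canonical threshold $c$ of the base ideal of $|\xi'|$ is at most $n$.

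Let $\Delta=\frac ck(D_1+\cdots+D_k)$, where $k>c$ and the $D_i\in|\xi'|$ are general. The log canonical centers of $(\mathbf P',\Delta)$ are those of the base ideal. So they are $G$-stable and lie in the base locus. Let $W$ be a minimal one. The divisor $\xi'-K_{\mathbf P'}-\Delta\sim_\Q(n+1-c)\xi'$ is ample. By \cite[Thms.~9.1 and 11.1]{Fu11}, $W$ is normal and $H^0(\mathbf P',\xi')\to H^0(W,\xi')$ is surjective.

As $W$ lies in the image of $\mathbf B$, it is spherical. So $\xi'|_W$ is globally generated, a contradiction. Therefore $T_X$ is globally generated, and the rational variety $X$ is homogeneous.
\end{proof}

\subsection{Groups of rank at most two}\label{s43}

This subsection provides the first step of the induction.

\begin{prop}\label{ranktwo}
Suppose that $X$ satisfies {\rm(N)} and that $\Aut^0(X)$ has rank at most two. Then $X$ is homogeneous, or isomorphic to $Y_5$, $W_2$ or $CG$.
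\end{prop}

\begin{proof}
We take $G$ to be a finite cover of a Levi subgroup of $\Aut^0(X)$. The variety $X$ is Fano and has no birational extremal contraction. As $X^T$ is finite, it has no odd cohomology. This settles the case $n\leq2$.

If $n=3$, then by \cite{MM81} $X$ is homogeneous, or has Picard number one, or is a divisor of bidegree $(1,2)$ in $\PP^2\times\PP^2$. For the non-homogeneous ones, solvable groups of automorphisms have dimension at most two \cite{KPS18,CPS19}, so they are not spherical.

Let $n\geq4$. Then $G$ is semisimple of rank two. By the maximality of $T$, we have $|\Sigma|=\rank M$. By \cite[Thm.~1.2$(ii)$]{Li13}, we may assume that $X$ is not toroidal. Let $\alpha,\beta$ be the simple roots, with $\alpha$ long, and put $p=-\pr{\beta}{\alpha^\vee}$ and $q=-\pr{\alpha}{\beta^\vee}$. So $(p,q)$ is $(0,0)$, $(1,1)$, $(1,2)$ or $(1,3)$. The possible spherical roots are listed in \cite[\S30]{Ti11}:
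\begin{itemize}
\item the simple roots, their doubles, and $\alpha+\beta$;
\item $\frac12(\alpha+\beta)$ for $q=0$, $2\alpha+2\beta$ for $q=2$, and $\alpha+2\beta$, $2\alpha+4\beta$ for $q=3$.
\end{itemize}
Those in the second line, and $\alpha+\beta$ for $q=0$, force $\rank M=1$. We work up to diagram automorphisms.

\medskip

Case 1. Assume that $M=\Z\sigma$ with $\Sigma=\{\sigma\}$. There is one closed orbit $Z$, and $\BB_Z$ consists of a color $D$ with $\pr{\rho(D)}{\sigma}=-1$. It has type $b$. So either $\sigma=\beta$ and $q\geq1$, or $\sigma=\alpha+\beta$ and $q=3$. Each of these four possibilities determines $X$.

Let $\sigma=\beta$ and $q=3$. Then $V$ has weights $\beta$ and $\alpha+\beta$. The surface $\Pi=X(z,\Q\beta)$ satisfies (N) and has tangent weights $\beta,\beta$. So it is $\PP^1\times\PP^1$ with the diagonal action of $SL_2(\beta)$, and it meets $Z$ cleanly along its diagonal. The excess intersection formula gives $Z\cdot\Pi=\pr{\alpha+\beta}{\beta^\vee}=-1$, contradicting (N).

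The other three possibilities are realized by $\PP^2\times\PP^2$ under $SL_3$, by $Fl(1,3;4)$ under $Sp_4$, and by $OG(2,7)$ under $G_2$.

\medskip

Case 2. Assume that $\Sigma=\{\sigma_1,\sigma_2\}$. We embed $N$ in $\Z^2$ by $v\mapsto(\pr{v}{\sigma_1},\pr{v}{\sigma_2})$. Then $\mathcal V$ is the negative quadrant. By primitivity, both coordinates map $N$ onto $\Z$. The rules of Section \ref{s2} leave the following systems.
$$
\begin{array}{llll}
 &(\sigma_1,\sigma_2)&\text{colors}&\\ \hline
\text{(a)}&(\alpha,\beta)&(1,0),\ (1,-p),\ (-j,1),\ (j-q,1)&0\leq j\leq q/2\\
\text{(b)}&(\alpha,\beta)&(1,1),\ (1,-1-p),\ (-1-q,1)&\\
\text{(c)}&(\alpha,2\beta)&(1,-j),\ (1,j-2p),\ (-q/2,2)&q\text{ even},\ 0\leq j\leq p\\
\text{(d)}&(2\alpha,2\beta)&(2,-p),\ (-q,2)&\\
\text{(e)}&(\alpha+\beta,\beta)&(1,-1),\ (0,1),\ (2-q,1)&q\geq2\\
\text{(f)}&(\alpha+\beta,2\beta)&(1,-2),\ (0,2)&q=2
\end{array}
$$
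For each closed orbit $Z$, the set $\rho(\BB_Z)$ is a basis of $N$. Let $\mathcal C_Z$ be the cone it spans. These cones cover $\mathcal V$. By Lemma \ref{div}$(ii)$, every element of $\BB\setminus\BB_Z$ lies in $-\mathcal C_Z$.

\medskip

Case 2.1. Assume that there are several closed orbits. No color lies in $\mathcal V$. So there are adjacent cones $\langle e_0,e_1\rangle$ and $\langle e_0,e_2\rangle$, where $e_0$ is a $G$-stable divisor in the interior of $\mathcal V$. Then $e_1+e_2$ and all the remaining divisors are nonpositive multiples of $e_0$. Hence $e_1,e_2$ are the only colors other than $(1,1)$.

This leaves (b) with $q=0$, and (d) with $q\leq1$. In each case the lattice conditions give $e_0=(-1,-1)$.

\medskip

Case 2.2. Assume that there is a single closed orbit, with cone $\mathcal C=\langle e_1,e_2\rangle\supseteq\mathcal V$. We may take $e_1\in\Z_{\geq0}\times\Z_{<0}$ and $e_2\in\Z_{<0}\times\Z_{\geq0}$. At least one of them is a color, and a $G$-stable one lies on a coordinate axis. If one is the color of a root $\gamma$ of type $2a$ and the other is $G$-stable, then $V=S^2\C^2$, so the latter takes the value $-1$ on $2\gamma$.

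Consider (b). If both $e_i$ are colors, then $p=1$ by strict convexity, and
$$(1,1)=-\frac{(2+q)e_1+3e_2}{1+2q}.$$
So $q=1$. Otherwise the remaining colors lie in $-\mathcal C$ only if $q=0$. Then $e_1=(1,-1)$ and $e_2=(-c,0)$, where $c$ divides $2$.

In the other systems some color must have a negative coordinate, so $p=1$.
\begin{itemize}
\item[(a)] If $e_1$ is $G$-stable, then the remaining colors lie in $-\mathcal C$ only if $q=1$, and we apply the diagram automorphism. So $e_1=(1,-1)$. As $(1,0)\in N$, $e_2$ is $(-1,0)$ or $(-2,1)$. The first choice requires $q-j\leq1$.
\item[(c)] If $e_2$ is $G$-stable, then $e_1=(1,-2)$, which violates primitivity. So $e_2=(-1,2)$. By convexity $e_1$ is $G$-stable, and thus $e_1=(0,-1)$.
\item[(d)] By convexity only one $e_i$ is a color. The choice $e_2=(-q,2)$ violates primitivity unless $q=1$. So we may take $e_1=(2,-1)$ and $e_2=(-1,0)$.
\item[(e)] Again only one $e_i$ is a color. As $(0,1)\in N$, the other one is a unit vector.
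\item[(f)] Here $e_1=(1,-2)$ and $e_2$ is $G$-stable, which violates primitivity.
\end{itemize}

Altogether Case 2 has eighteen solutions, and each of them determines at most one variety. They are realized as follows, where $OF$ denotes a variety of isotropic flags in $\C^7$.
$$
\begin{array}{lll}
 &e_1,\ e_2&X\\ \hline
\text{(a)}&(1,-1),\ (-1,0)&\PP^2\times Fl_3\ (q=1),\quad Fl_4\ (q=2)\\
\text{(a)}&(1,-1),\ (-2,1)&Q^3\times\PP^3\ (q=2),\quad OF(1,2)\ (q=3)\\
\text{(b)}&(1,-1),\ (-c,0)&\PP^1\times\PP^3,\quad\PP^1\times Q^3\quad(q=0;\ c=1,2)\\
\text{(b)}&(1,-2),\ (-2,1)&\text{the adjoint variety of }G_2\ (q=1)\\
\text{(c)}&(0,-1),\ (-1,2)&W_2,\quad Q^3\times Q^3\quad(q=2;\ j=0,1)\\
\text{(d)}&(2,-1),\ (-1,0)&\PP^5,\quad Gr(2,5),\quad CG\quad(q=1,2,3)\\
\text{(e)}&(1,-1),\ (-1,0)&\PP^3\times\PP^3\ (q=2),\quad OF(1,3)\ (q=3)\\
\text{(e)}&(0,-1),\ (-1,1)&OF(2,3)\ (q=3)\\
\text{(b)}&\text{Case 2.1}&\text{the full flag variety of }Sp_4\ (q=0)\\
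\text{(d)}&\text{Case 2.1}&Q^4\ (q=0),\quad Y_5\ (q=1)
\end{array}
$$
The actions are the natural ones, with $\PP^5=\PP(S^2\C^3)$ and $Q^4=Gr(2,\C^2\otimes\C^2)$. They are known to be spherical; see \cite{St03,AP20,AP21}. Each listed variety has dimension $\dim B$, has finitely many $G$-automorphisms and at most one $G$-stable divisor, and satisfies $\Nef^1=\Psef^1$. So it gives one of the solutions. For each $q$, the listed varieties are pairwise non-isomorphic and as numerous as the solutions. Hence they exhaust them.
\end{proof}

\subsection{Exceptional factors}\label{s44}

Call a small residue \emph{standard} if it is homogeneous, or if it is $Y_5$, $W_2$ or $CG$ and $G_\Lambda$ is isogenous to its connected automorphism group via the action. In this subsection we assume that
\begin{center}
\emph{$X$ satisfies {\rm(N)}, all its small residues are standard, and $T_X$ is not nef.}
\end{center}
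We locate an exceptional residue in Lemma \ref{find}, determine its normal weights in Lemma \ref{normal}, and split it off in Proposition \ref{split}.

For a decomposition $G=G_1\times G'$, we write $T=T_1\times T'$, $B=B_1\times B'$ and $P=P_1\times P'$. We denote by $\Lambda_1$ the span of the roots of $G_1$.

\begin{lem}\label{find}
There exist a $B^-$-fixed point $z$, a decomposition $G=G_1\times G'$ with $G_1$ simple, and a decomposition $V=V_1\oplus V'$ of $L$-modules with the following properties.

$(i)$ $F=X(z,\Lambda_1)$ is exceptional with its natural $G_1$-action, and $F\cap X_z=R_u(P_1)\times V_1$.

$(ii)$ Exactly one simple root $\mu$ of $G_1$ lies outside $L$. Let $\omega$ be its fundamental weight. Then $V_1$ has two basic polynomials $f,g$, of degrees $1$ and $2$, and $g$ has weight $-2\omega$. The derived group of $L\cap G_1$ acts trivially on $V'$.

$(iii)$ The colors moved by $\mu$ avoid $z$, and $f$ has a pole along each of them. The divisor $D_f\in\BB_Z$ defined by $f$ is a color which is not of type $a$.

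$(iv)$ If $F$ is $Y_5$ or $CG$, then $\mu$ has type $2a$. If $F=W_m$, then $\mu$ moves two colors $D^\pm$, and the coordinates $x,y$ of $W_m$ extend to $G_1$-equivariant sections of $\C^{2m+1}\otimes\OO_X(D^\pm)$ with $x\perp y$.
\end{lem}

\begin{proof}
On the projectivized tangent bundle, every effective $1$-cycle is equivalent to an effective $B^-$-stable one. So there is a $B^-$-stable curve $C\subseteq X$ on which $T_X$ is not nef. Let $z\in C$ be fixed by $B^-$. By Remark \ref{nonfree}, $C$ lies in a small residue $F_0=X(z,\Lambda)$ isomorphic to $Y_5$, $CG$ or $W_2$.

\medskip

Case 1. Assume that $F_0$ is $Y_5$ or $CG$. We use the notation of Subsection \ref{s43} for $G_\Lambda$, with $\alpha$ in $L$ and $\mu=\beta$. The cone of $F_0$ at $z$ is spanned by $(2,-1)$ together with $(-1,-1)$, respectively $(-1,0)$. The dual basis is $(\alpha-\omega,-2\omega)$, where $\omega=\frac13(\alpha+2\beta)$, respectively $\omega=\alpha+2\beta$. So $V_1=V\cap F_0\cong S^2\C^2$ has weights $\omega-\alpha$, $\omega$, $\omega+\alpha$.

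The roots in $\Lambda$ form a component of the root system of $G$. This is clear for $G_2$. For $A_2$, extend $\{\alpha,\beta\}$ to a base. A further adjacent simple root $\gamma$ would give $\pr{\omega}{\gamma^\vee}\notin\Z$, although $\omega$ is a character of $T$. Thus $F=F_0$, and Proposition \ref{MF} gives $(i)$ and $(ii)$.

Some color $D\notin\BB_Z$ is moved by $\mu$. Its restriction to $F$ is a multiple of the only $B_1$-stable prime divisor of $F$ avoiding $z$, whose weight is $2\omega$. So $\mu$ has type $2a$. As $\pr{\alpha-\omega}{\mu^\vee}<0$, $f$ has a pole along $D$. Finally, $D_f$ is the only color moved by $\alpha$.

\medskip

Case 2. Assume that $F_0=W_2$. Let $\mu$ and $\beta$ be the long and short simple roots of $G_\Lambda$.

\smallskip

Step 1. We determine the simple factor. The curve $C$ lies in $\Pi=\ell\times\ell\subseteq W_2$, where $\ell$ is the isotropic line stable under the negative Borel subgroup. So the root subgroup of $-\mu$ acts nontrivially on $C$. Since $R_u(B^-)$ acts on a curve through a commutative quotient, $\mu$ is a simple root of $G$. It does not belong to $L$, while $\beta$ does.

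The normal bundle of the closed orbit $Q^3$ of $W_2$ is $T_{Q^3}$. So $\mu$, $\mu+\beta$, $\mu+2\beta$ are weights of $V$. Apply Proposition \ref{MF} to the simple factor $L_1$ containing $\beta$, which cannot be $G_2$. The weight $\mu$ is extremal in $V_1$ and antidominant for $L$, so it is the lowest weight.

Let $f,g$ be the basic polynomials of degrees $1,2$ on $V_1$, and $D_f,D_g\in\BB_Z$ their divisors. The weight of $f$ is $-\mu$. Exactly one simple root $\delta$ of $L$ is not orthogonal to $\mu$, and $D_f$ is the only color it moves. So $D_f$ is not of type $a$. By Lemma \ref{div}$(iii)$, $\delta$ is then the only neighbor of $\mu$ in the Dynkin diagram of $G$.

Consider the subdiagram formed by $\mu$ and $L_1$. It has type $B_m$ with $\mu=\varepsilon_1-\varepsilon_2$ if $V_1=\C^{2m-1}$, and type $C_l$ with $\mu=2\varepsilon_l$ if $V_1=S^2\C^l$. The $L_1$-invariant basic polynomial on $V_1$ has weight $-2\varepsilon_1$, respectively $-2(\varepsilon_1+\cdots+\varepsilon_l)$. All its coefficients on the simple roots of the subdiagram are at most $-2$. A further adjacent simple root would lie outside $L$ and pair with this weight to at least $2$, contradicting Lemma \ref{div}$(iii)$. So the subdiagram corresponds to a simple factor $G_1$.

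\smallskip

Step 2. We determine the colors moved by $\mu$. They all lie outside $\BB_Z$. This is clear if there is only one. In type $a$ it follows from (\ref{axiom}), because the elements of $\BB_Z$ take the value $0$ or $-1$ on $\mu=-\chi_{D_f}$.

By Lemma \ref{div}$(ii)$, we can write
$$\operatorname{div}f=D_f-\sum_{D\notin\BB_Z}a_DD,\qquad\operatorname{div}g=D_g-\sum_{D\notin\BB_Z}b_DD,\qquad a_D,b_D\geq0.$$
Let $x_i,y_i$ be the coordinates of weight $\varepsilon_i$ on $W_2$. Comparing weights, we get, up to scalars,
$$f|_{F_0}=\frac{x_1y_2-x_2y_1}{x_1y_1},\qquad g|_{F_0}=\frac{(x,x)}{x_1^2}.$$
The divisors $D_f$ and $D_g$ are $SL_2(\mu)$-stable, so their restrictions contain neither $\{x_1=0\}$ nor $\{y_1=0\}$. Hence
$$\sum a_DD|_{F_0}=\{x_1=0\}+\{y_1=0\},\qquad\sum b_DD|_{F_0}=2\{x_1=0\}.$$
Thus at least two colors are moved by $\mu$, and $\mu$ has type $a$. Since $\pr{\omega_{D^\pm}}{\mu^\vee}=1$, we can label them so that $D^+|_{F_0}=\{x_1=0\}$ and $D^-|_{F_0}=\{y_1=0\}$. Then
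$$a_{D^+}=a_{D^-}=1,\qquad b_{D^+}=2,\qquad b_{D^-}=0.$$

\smallskip

Step 3. We exclude type $C_l$ with $l\geq3$. Let $\chi_1,\chi_2,\chi_3$ be the weights of the principal minors of sizes $1,2,3$. The root $\gamma=\varepsilon_{l-2}-\varepsilon_{l-1}$ moves only $D_g$, and $\pr{\chi_2}{\gamma^\vee}=2$. So $2\gamma=2\chi_2-\chi_1-\chi_3$ is a spherical root. By (\ref{axiom}),
$$0\geq\pr{\rho(D^-)}{2\gamma}=1-\pr{\rho(D^-)}{\chi_3}.$$
This contradicts Lemma \ref{div}$(ii)$.

\smallskip

Step 4. Now $G_1=Spin_{2m+1}$ and $\omega=\varepsilon_1$. A weight of $V'$ lying in $\Lambda_1$ would be a multiple of $\omega$. Then the weights of the basic polynomials of $F$ would be linearly dependent. So $F\cap X_z=R_u(P_1)\times V_1$.

The canonical sections of $D^\pm$ generate copies of $\C^{2m+1}$ under $G_1$. They define equivariant sections $x,y$ with $D^+=\{x_1=0\}$ and $D^-=\{y_1=0\}$. The functions $(x,y)/x_1y_1$ and $(y,y)/y_1^2$ are $B$-semi-invariant of weight $-2\omega$, hence multiples of $g$. As $g$ has a double pole along $D^+$, both vanish.

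Thus $(x,y)$ maps $F\cap X_z$ to the chart $\{x_1y_1\neq0\}$ of $W_m$. Under $L\cap G_1$, both charts are sums of two copies of $V_1$. The center acts on $V_1$ by a nontrivial character, so the map is linear. It is injective on the weight space $T_z\Pi$ of weight $\mu$, so it is an isomorphism. The translates of the second chart cover $W_m$. Hence $W_m$ is an open subset of $F$, and $F=W_m$.
\end{proof}

\begin{lem}\label{normal}
The group $L\cap G_1$ acts trivially on $V'$.
\end{lem}

\begin{proof}
By Lemma \ref{find}, a weight of $V'$ has the form $\nu=a\omega+\nu'$, where $\nu'$ is a nonzero character of $T'$. Suppose that $a\neq0$.

Let $\gamma$ be a long root of $G_1$ with $\pr{\omega}{\gamma^\vee}=1$, and put $\Theta_\gamma=X(z,\Q\gamma+\Q\nu)$. As $\gamma$ is not proportional to $\omega$, the weights of $V'$ in this plane are multiples of $\nu$. They are linearly independent because $\Theta_\gamma$ is spherical. So the tangent weights of $\Theta_\gamma$ are $\nu$ and the tangent weights of $F$ proportional to $\gamma$.

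\medskip

Case 1. Assume that $F$ is $Y_5$ or $CG$. Then $\Theta_\gamma$ is a toric surface with tangent weights $\gamma,\nu$. By Proposition \ref{inherit}, it is $\PP^2$ or $\PP^1\times\PP^1$. Its $T$-stable curve $SL_2(\gamma)z$ has self-intersection $\pr{\nu}{\gamma^\vee}=a$, so $a=1$.

On the other hand, $a=\pr{\nu}{\mu^\vee}$ is constant on each irreducible summand of $V'$, and the lowest weight of such a summand lies in $M$. Since $\mu$ has type $2a$, the number $a$ is even. This is a contradiction.

\medskip

Case 2. Assume that $F=W_m$. Take $\gamma=\varepsilon_1-\varepsilon_2$ and $\bar\gamma=\varepsilon_1+\varepsilon_2$. The residue $\Theta_\gamma$ is a threefold, hence homogeneous. It contains $\Pi=\ell\times\ell$ as a divisor fixed pointwise by $T'$, with nontrivial normal bundle. The rational homogeneous threefolds are $\PP^3$, $Q^3$, $Fl_3$, $(\PP^1)^3$ and $\PP^2\times\PP^1$. Only the last one has such a divisor.

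So $\Theta_\gamma=\PP^2\times\PP^1$, and $T'$ fixes a line and a point $o$ of $\PP^2$. The curve $\Gamma=X(z,\Q\nu)$ is a line from $z$ to a point $z'$ of $K=\{o\}\times\PP^1$. The same description holds for $\Theta_{\bar\gamma}$, with the same $\Gamma$ and $z'$.

The divisors $D^\pm$ restrict to $\OO(1,0)$ and $\OO(0,1)$ in some order. The rest of the argument is symmetric in $x$ and $y$, so we may assume that $D^+\cdot\Gamma=1$. By their weights, the only coordinates which do not vanish on $\Theta_\gamma$ are $x_1,x_2,y_1,y_2$. By $SL_2(\gamma)$-equivariance, $x_1,x_2$ are the linear forms vanishing at $o$, and $y_1,y_2$ are the coordinates of $\PP^1$.

In particular $x$ vanishes on $K$. Differentiating the identity $(x,y)=0$ along $K$ gives $y_1\,dx_{-1}+y_2\,dx_{-2}=0$. We obtain a homomorphism
$$(dx_{-1},dx_{-2}):T_X|_K\longrightarrow\ker\big(\OO_K^2\to\OO_K(1)\big)=\OO_K(-1).$$
On $\Theta_{\bar\gamma}$, the coordinate $x_{-2}$ is a nonzero linear form vanishing at $z'$. So this homomorphism is nonzero on a tangent vector of weight $\bar\gamma-\nu$ at $z'$.

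By Remark \ref{nonfree}, the residue at $z'$ for the plane $\Q\gamma+\Q(\bar\gamma-\nu)$ is not homogeneous. As it is standard, this plane is spanned by an irreducible root system containing $\gamma$. So the plane lies in $\Lambda_1$, which contradicts $\nu'\neq0$.
\end{proof}

\begin{prop}\label{split}
There is an isomorphism $X\cong F\times X'$, where $X'$ is a residue of $X$.
\end{prop}

\begin{proof}
By Lemmas \ref{find} and \ref{normal}, $X_z=U_1\times U'$, where $U_1=R_u(P_1)\times V_1$ and $U'=R_u(P')\times V'$, and $P_1\times P'$ acts factor by factor. Thus $\C(X)^{B'}=\C(U_1)$ and $\C(X)^{B_1}=\C(U')$. The basic polynomials of $V$ are $f$, $g$ and the basic polynomials $f_j$ of $V'$.

Let $I$ be the set of colors moved by $\mu$, and $I'$ the set of the other divisors outside $\BB_Z$. The elements of $I'$ are $G_1$-stable. Both $f$ and $g$ have a pole along an element of $I$. By Lemma \ref{div}$(ii)$, no basic polynomial vanishes along an element of $I\cup I'$.

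The divisor $D_f$ is $G'$-stable. Indeed, it is not of type $a$, so a simple root of $G'$ moving it would belong to $L$, whereas $L\cap G'$ fixes $f$. Comparing $G'$-weights in $\operatorname{div}f$ now shows that the elements of $I$ are $G'$-stable. In the same way, the element of $\BB_Z$ defined by $f_j$ is $G_1$-stable and $f_j$ has $T_1$-weight zero. So all the poles of $f_j$ lie in $I'$.

Put $H_1=\sum_{D\in I}D$ and $H'=\sum_{D\in I'}D$. These divisors are nef, so they define contractions $X\to X_1$ and $X\to X'$. By the above, the $B$-eigensections of $kH_1$ correspond to monomials in $f$ and $g$, and those of $kH'$ correspond to monomials in the $f_j$. Hence $G'$ acts trivially on $X_1$, and $G_1$ acts trivially on $X'$. Therefore $\C(X_1)\subseteq\C(U_1)$ and $\C(X')\subseteq\C(U')$.

By Lemma \ref{div}$(i)$, $H_1+H'$ is ample, so $X\to X_1\times X'$ is finite. Hence both field extensions are algebraic. They are trivial because contractions have connected fibers. So the finite morphism is birational, and therefore an isomorphism. Taking fixed components of $T'$ and of $T_1$, we see that $X_1\cong F$ and that $X'$ is a residue.
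\end{proof}

\subsection{The classification}\label{s45}

We can now prove the results stated in the introduction.

\begin{thm}\label{main}
A smooth projective spherical variety $X$ satisfies {\rm(N)} if and only if it is a product of a rational homogeneous space and exceptional varieties.
\end{thm}

\begin{proof}
Such a product satisfies (N) by Kleiman's theorem, Theorem \ref{examples} and \cite[Cor.~3.6]{Li13}.

For the converse we use induction on $\dim X$. Take $G$ to be a finite cover of a Levi subgroup of $\Aut^0(X)$. By Propositions \ref{CP} and \ref{ranktwo}, we may assume that $T_X$ is not nef and that $\rank G\geq3$. Then every small residue $F_0=X(t,\Lambda)$ is a proper subvariety. By Proposition \ref{inherit}, the induction hypothesis applies to it.

Suppose that $F_0$ has an exceptional factor $W$. By Blanchard's lemma, $G_\Lambda$ acts spherically on $W$. So $\dim W\leq8$, and $W$ is $Y_5$, $W_2$ or $CG$. In each case, $\dim W$ is the dimension of a Borel subgroup of $\Aut^0(W)$. Hence $G_\Lambda\to\Aut^0(W)$ is surjective, and it is an isogeny because $\rank G_\Lambda\leq2$. As $F_0$ is $G_\Lambda$-spherical, $F_0=W$.

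Thus all small residues are standard. Proposition \ref{split} gives $X\cong F\times X'$ with $F$ exceptional, and the induction hypothesis applies to the residue $X'$.
\end{proof}

\begin{cor}\label{cor}
$(i)$ A smooth projective horospherical variety satisfies {\rm(N)} if and only if it is homogeneous.

$(ii)$ The smooth projective spherical varieties with the Betti numbers of a projective space are the projective spaces, the odd-dimensional quadrics, the adjoint variety of $G_2$, and $Y_5$.
\end{cor}

\begin{proof}
$(i)$ An exceptional factor $W$ would be $G$-horospherical of positive rank. So it would have a nontrivial torus of $G$-automorphisms. For $Y_5$ and $CG$ this is impossible, since $G\to\Aut^0(W)$ is surjective by dimension.

For $W_m$, the group $G$ has a dense orbit on $\PP^{2m}$. So $\C^{2m+1}$ is not an orthogonal sum of two nonzero submodules. Being of odd dimension, it is irreducible, and the centralizer of $G$ in $SO_{2m+1}$ is finite.

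$(ii)$ Such a variety satisfies (N) and is not a nontrivial product. We have $b_2(W_m)=2$ and $b_4(CG)=2$, the latter by \cite{Ma18}. The homogeneous cases are read off from the Bruhat decomposition.
\end{proof}

\end{document}
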